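\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\kk{{\Bbbk}}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\oU{\overline{U}}
\newcommand\og{\overline{g}}
\newcommand\fg{\mathfrak{g}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\leqs{\leqslant}
\newcommand\geqs{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A counting proof of the Kostant theorem]
{A counting proof of the Kostant theorem for special filtered algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A02, 13D40, 16W70, 17B35}

\begin{document}

\begin{abstract}
Futorny and Ovsienko showed that a special filtered algebra is free over
the subalgebra generated by commuting elements whose graded images form a
complete intersection. We prove this by counting. An explicit family spans
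each term of the filtration, and the Euler characteristic of the Koszul
complex shows that its size equals the dimension of that term. The argument
works over any field and for any finitely generated commutative associated
graded algebra.
\end{abstract}

\maketitle

\section{Introduction}

Kostant \cite{K} proved that the enveloping algebra of a complex semisimple
Lie algebra has a basis over its center. Futorny and Ovsienko
\cite[Theorem 1]{FO} extended this to special filtered algebras $U$: if the
graded images of commuting elements $g_1,\dots,g_t\in U$ form a complete
intersection for $\oU=\operatorname{gr}U$, then $U$ is free over
$\Ga=\kk[g_1,\dots,g_t]$ on either side. Their theorem applies to restricted
Yangians and current algebras \cite{FO}, to Gelfand--Tsetlin subalgebras
\cite{FMO}, and to quantized Mishchenko--Fomenko subalgebras \cite{Mo}.

The proof in \cite{FO} uses a spectral sequence, Cohen--Macaulay theory,
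reducedness of generic fibres and semicontinuity on a Grassmannian. The
short proof of Kostant's original theorem by Bernstein and Lunts \cite{BL}
(see also \cite[Lecture 13]{Et}) rests on Chevalley's theorems and does not
cover the general case. For that case, the shortest route we know in the
literature is to combine three standard results:
\begin{enumerate}
\item[(a)] a homogeneous sequence with acyclic Koszul complex is regular
\cite[Theorem 16.5]{Ma};
\item[(b)] a graded algebra is free over the subalgebra generated by a
homogeneous regular sequence (see \cite[\S3]{S2} and \cite{Ga}, where this is
written for systems of parameters);
\item[(c)] a basis of an associated graded module lifts to a basis of the
filtered module \cite[Lemma 4.2]{BL}.
\end{enumerate}
One may replace (a) and (b) by identifying Koszul homology with
$\operatorname{Tor}$ over a polynomial ring, and then applying the
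$\operatorname{Tor}$ criterion for freeness, which comes from the graded
Nakayama lemma. Either way, one first proves a freeness theorem for $\oU$ and
then transfers it to $U$.

In this note we count in $U$ itself, and none of (a), (b), (c) or the
$\operatorname{Tor}$ criterion is needed. The proof consists of one induction
and one alternating sum of dimensions. It never examines a linear relation,
and its only outside input is linear algebra.

The ingredients are classical. Computing dimensions from a resolution goes
back to Hilbert \cite{H}, and the identity of Lemma \ref{euler} is well known
for regular sequences \cite[\S3]{S1}. The induction of Lemma \ref{span} is the
usual one; its graded form opens the proof of \cite[Lemma 4.5]{FO}. The
closest earlier idea is that of recognizing a basis of a graded
Cohen--Macaulay ring from its Hilbert series, as in the work of Stanley
\cite{S1,S2} and Garsia \cite{Ga}. What we add is the shortcut: the Koszul
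hypothesis gives the count at once, and the count applies directly to the
filtered algebra.

Section \ref{koszul} computes the Euler characteristic, and Section
\ref{filtered} constructs the spanning family. The two are compared in
Section \ref{main}, which completes the proof. Section \ref{appl} records some
consequences.

From now on $\kk$ is an arbitrary field, and \emph{affine} means commutative
and finitely generated over $\kk$. Graded spaces
$V=\bigoplus_{n\geqs0}V_{(n)}$ and filtrations are taken to be zero in
negative degrees. When all $V_{(n)}$ are finite-dimensional, we write
$P_V(q)=\sum_n(\dim V_{(n)})\,q^n$ for the Poincar\'e series.

\section{Koszul complex and Poincar\'e series}\label{koszul}

Let $\La$ be a graded affine algebra with $\La_{(0)}=\kk$. It has finitely
many homogeneous generators of positive degree, so each $\La_{(n)}$ is
finite-dimensional. Take homogeneous elements $a_1,\dots,a_t\in\La$ and put
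$I=(a_1,\dots,a_t)$. Their \emph{Koszul complex} has terms
$K_r=\bigoplus_{|S|=r}\La e_S$, where $S$ runs over the subsets of
$\{1,\dots,t\}$, and $\La$-linear differential
\[
\partial e_S=\sum_{k=1}^r(-1)^{k-1}a_{j_k}\,e_{S\setminus\{j_k\}},
\qquad S=\{j_1<\dots<j_r\}.
\]
As in \cite[\S2]{FO}, the sequence $a_1,\dots,a_t$ is a \emph{complete
intersection for $\La$} if the homology of this complex vanishes in positive
degrees and $H_0=\La/I$ is nonzero. In other words, $I\ne\La$ and the sequence
\begin{equation}\label{exact}
0\to K_t\to\dots\to K_1\to K_0\to\La/I\to0
\end{equation}
is exact. In this case no $a_i$ is a scalar. A nonzero scalar would give
$I=\La$. If $a_i=0$, then $e_{\{i\}}$ would be a cycle but not a boundary,
since boundaries have coefficients in $I$. Thus $d_i=\deg a_i>0$ for all $i$.

\begin{lemma}\label{euler}
If $a_1,\dots,a_t$ is a complete intersection for $\La$, then
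\[
P_{\La/I}(q)=P_\La(q)\prod_{i=1}^t(1-q^{d_i}).
\]
\end{lemma}

\begin{proof}
Give $e_S$ the degree $d_S=\sum_{i\in S}d_i$. Then the maps in \eqref{exact}
preserve degrees, so in each degree the alternating sum of the dimensions is
zero. Hence
\[
P_{\La/I}(q)=\sum_S(-1)^{|S|}q^{d_S}P_\La(q)
=P_\La(q)\prod_{i=1}^t(1-q^{d_i}).\qedhere
\]
\end{proof}

\section{Filtered algebras}\label{filtered}

A \emph{filtered algebra} is an associative algebra $U$ which is a union of
subspaces $\kk=U_0\subset U_1\subset\cdots$ with $U_mU_n\subset U_{m+n}$. Its
associated graded algebra $\oU$ has components $\oU_{(n)}=U_n/U_{n-1}$. An
element $u\in U_n\setminus U_{n-1}$ has degree $n$ and graded image
$\overline u=u+U_{n-1}$; we set $\overline 0=0$.

Suppose that $\oU$ is affine. Let $g_1,\dots,g_t\in U$ be commuting elements
of positive degrees $d_1,\dots,d_t$, and put
$I=(\og_1,\dots,\og_t)\subset\oU$. Choose a homogeneous basis of $\oU/I$. For
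each basis vector, say of degree $n$, choose one preimage under the surjection
$U_n\to(\oU/I)_{(n)}$; this preimage has degree $n$. Let $B\subset U$ be the
set of chosen preimages. Then
\begin{equation}\label{B}
\sum_{b\in B}q^{\deg b}=P_{\oU/I}(q).
\end{equation}

For $\alpha\in\mathbb Z_{\geqs0}^t$ write
$g^\alpha=g_1^{\alpha_1}\cdots g_t^{\alpha_t}$. The \emph{weight} of a pair
$(\alpha,b)$ with $b\in B$ is $\alpha_1d_1+\dots+\alpha_td_t+\deg b$. Let
$M_n$ be the family of products $g^\alpha b$, indexed by the pairs of weight
at most $n$. All its members lie in $U_n$.

\begin{lemma}\label{span}
The family $M_n$ spans $U_n$ for every $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n<0$ being trivial. Since
$I_{(n)}=\sum_i\og_i\oU_{(n-d_i)}$, the choice of $B$ gives
\[
U_n=\sum_{b\in B,\ \deg b=n}\kk b\;+\;\sum_{i=1}^t g_iU_{n-d_i}\;+\;U_{n-1}.
\]
By induction, $M_{n-d_i}$ spans $U_{n-d_i}$ and $M_{n-1}$ spans $U_{n-1}$.
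Because the $g_j$ commute, left multiplication by $g_i$ takes members of
$M_{n-d_i}$ to members of $M_n$. So all three terms lie in the span of $M_n$.
\end{proof}

\section{The Kostant theorem for filtered algebras}\label{main}

In \cite{FO} the field is algebraically closed of characteristic $0$, and $U$
is called \emph{special} if $\oU$ is a reduced quotient of a polynomial
algebra $\kk[X_1,\dots,X_N]$ by a regular sequence. Such a quotient is affine,
so the following statement contains \cite[Theorem 1]{FO}.

\begin{theorem}\label{kostant}
Let $U$ be a filtered algebra with $\oU$ affine. Let $g_1,\dots,g_t\in U$ be
commuting elements such that $\og_1,\dots,\og_t$ is a complete intersection
for $\oU$, and put $\Ga=\kk[g_1,\dots,g_t]$. Then $U$ is free both as a left
and as a right $\Ga$-module.

More precisely, $g_1,\dots,g_t$ are algebraically independent, and any set
$B$ chosen as in Section \ref{filtered} is a basis on both sides. For every
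$n$, the products $g^\alpha b$ with $(\alpha,b)$ of weight at most $n$ form a
$\kk$-basis of $U_n$, and so do the products $bg^\alpha$.
\end{theorem}

\begin{proof}
The degrees $d_i$ are positive by Section \ref{koszul}, so Section
\ref{filtered} applies. By \eqref{B} and Lemma \ref{euler}, the generating
function of the pairs $(\alpha,b)$ by weight is
\begin{equation}\label{count}
\Big(\sum_{b\in B}q^{\deg b}\Big)\prod_{i=1}^t\frac1{1-q^{d_i}}
=\frac{P_{\oU/I}(q)}{\prod_{i=1}^t(1-q^{d_i})}=P_{\oU}(q).
\end{equation}
Hence the family $M_n$ has $\sum_{m\leqs n}\dim\oU_{(m)}=\dim U_n$ members.
It spans $U_n$ by Lemma \ref{span}, so it is a basis of $U_n$.

Taking the union over $n$, we see that the $g^\alpha b$ form a $\kk$-basis of
$U$. As $B$ is nonempty, the monomials $g^\alpha$ are linearly independent.
They therefore form a $\kk$-basis of $\Ga$, and $B$ is a basis of the left
$\Ga$-module $U$. For the right-hand statements, apply the left-hand ones to
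the opposite algebra of $U$. It has the same $\oU$, $\Ga$ and $B$, because
$\oU$ and $\Ga$ are commutative.
\end{proof}

\begin{remark}
Apart from ensuring $d_i>0$ and $B\ne\emptyset$, the complete intersection
hypothesis was used only through the identity of Lemma \ref{euler}. In the
setting of Section \ref{filtered} that identity is also necessary. Indeed, if
the $g^\alpha b$ are linearly independent, then each $M_n$ is a basis of $U_n$
by Lemma \ref{span}, and this forces the last equality in \eqref{count}.
\end{remark}

\section{Applications}\label{appl}

\subsection{Lifting of characters}

For the algebras of Theorem \ref{kostant} we recover the scalar case of
\cite[Proposition 2]{FO}, which is obtained there from a spectral sequence.

\begin{corollary}
Under the hypotheses of Theorem \ref{kostant}, let $\mu\in\kk^t$ and
$I_\mu=\sum_iU(g_i-\mu_i)$. Then $B$ maps to a $\kk$-basis of $U/I_\mu$, and
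\[
I_\mu\cap U_n=\sum_{i=1}^tU_{n-d_i}(g_i-\mu_i)\qquad\text{for all }n.
\]
Moreover, some simple left $U$-module contains a vector $v\ne0$ with
$g_iv=\mu_iv$ for all $i$.
\end{corollary}

\begin{proof}
The elements $g_i-\mu_i$ commute and have graded images $\og_i$. By Theorem
\ref{kostant}, the products $b(g-\mu)^\alpha$ form a basis of $U$, and those
of weight at most $n$ form a basis of $U_n$. The products with $\alpha\ne0$
span $I_\mu$, which gives the first two assertions. In particular
$I_\mu\ne U$, so $I_\mu$ lies in a maximal left ideal $\mathfrak m$. Take
$v=1+\mathfrak m\in U/\mathfrak m$.
\end{proof}

\subsection{Semisimple Lie algebras and restricted Yangians}

Let $\kk=\mathbb C$. In the two examples below we quote the verification of
the hypothesis, and \eqref{count} gives the degrees of a basis over the
center.

Let $\fg$ be semisimple of rank $r$. The center of $\mathrm U(\fg)$ has $r$
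generators, of degrees $d_1,\dots,d_r$, whose graded images form a complete
intersection for $S(\fg)$ (\cite{K}; see \cite[\S5.1]{FO}). So
$\mathrm U(\fg)$ has a basis $B$ over its center satisfying Kostant's formula
\[
\sum_{b\in B}q^{\deg b}=\frac{\prod_{i=1}^r(1-q^{d_i})}{(1-q)^{\dim\fg}}.
\]

The associated graded algebra of the level $p$ Yangian $\mathrm Y_p(\gl_n)$
is polynomial, with $n^2$ variables in each of the degrees $1,\dots,p$. The
center is generated by coefficients of the quantum determinant, of degrees
$1,\dots,np$, whose graded images form a complete intersection
\cite[\S5.2]{FO}. So $\mathrm Y_p(\gl_n)$ has a basis $B$ over its center with
\[
\sum_{b\in B}q^{\deg b}
=\frac{\prod_{s=1}^{np}(1-q^s)}{\prod_{k=1}^p(1-q^k)^{n^2}}.
\]

\end{document}
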